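\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathbb U}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[Blind identification with discontinuous densities]{Efficient blind identification of linear systems with discontinuous source densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency theory of independent component analysis and of non-Gaussian ARMA models requires finite Fisher information, which rules out uniform and exponential sources. We treat multichannel linear systems, not necessarily causal or minimum phase, whose sources have unknown densities with jumps. We show that the optimal rate is $1/n$ and find the exact local asymptotic minimax risk. We also construct an estimator which attains this risk without knowing the densities or the number, positions and sizes of their jumps.
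\end{abstract}
\maketitle

\section{Introduction: the setting and the main result}

Consider a stationary sequence $(X_t)_{t\in\Z}$ in $\R^d$ which solves
\begin{equation}\label{model}
\sum_{j\in\Z}A_j(\theta)X_{t-j}=S_t,\qquad t\in\Z .
\end{equation}
The sources $S_{k,t}$, $1\le k\le d$, $t\in\Z$, are independent, and $S_{k,t}$ has an unknown density $f_k$. The parameter $\theta$ is to be estimated from $X^n=(X_1,\dots,X_n)$. When only $A_0$ is nonzero, this is independent component analysis (ICA) \cite{Comon}. Rational transfer functions give the ARMA, structural VAR and structural VARMA models, including the noncausal and non-minimum phase ones \cite{LR}, \cite{GMR}.

Efficiency results for problems of this kind rest on one of two assumptions:
\begin{enumerate}
\item[(i)] the densities are smooth, with finite Fisher information;
\item[(ii)] the densities are known up to finitely many parameters.
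\end{enumerate}

Under (i) the rate is $n^{-1/2}$. Efficient semiparametric procedures were found in \cite{Kreiss} for causal invertible ARMA models and in \cite{Gassiat} for noncausal autoregression. For ICA the information bound was studied in \cite{AC} and attained in \cite{CB}; see also \cite{IP}.

Assumption (i) fails for uniform and exponential sources, which are among the most familiar examples in ICA. The log-concave maximum likelihood estimator allows such sources and is shown to be consistent in \cite{SY}. Methods which exploit an edge of the support are available for scalar causal or invertible models \cite{DM}, \cite{FR}, \cite{FKR}, for vector autoregression with bounded noise \cite{LYCKW} and for bounded sources in ICA \cite{Pham}. Several of them converge faster than $n^{-1/2}$. However, they presuppose the edge, make no use of interior jumps and come with no exact efficiency bound.

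Under (ii) jumps are well understood for i.i.d.\ samples \cite[Ch.~V]{IH} and for regression-type models \cite{CH}, \cite{HP}. There the limit experiment is Poisson and Bayes estimators are efficient. These are the closest results to ours. To our knowledge, no efficiency bound has been found for ICA or for noncausal and non-minimum phase systems with discontinuous densities. Nor do we know of an efficient estimator, even for causal autoregression, when such densities are unknown.

In this paper we solve both problems for the general model \eqref{model}. Put $A(z;\theta)=\sum_jA_j(\theta)z^j$. Only the first $r\le d$ rows of this matrix depend on $\theta$. The other rows may be unknown, so that extraction of a single source is included. The parameter lies in a compact set $\Theta\subset\R^p$, and its true value $\theta_0$ is an interior point. Let
$$
G(z;\theta)=A(z;\theta)A(z;\theta_0)^{-1}=\sum_jG_j(\theta)z^j,\qquad |z|=1 .
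$$
The numbers $G_j(\theta)_{kl}$, $j\in\Z$, $l\le d$, are called the coefficients of row $k$. We make three assumptions.

\begin{enumerate}
\item[(A)] The $A_j$ are twice continuously differentiable near $\Theta$. They and their derivatives up to order two decay geometrically in $|j|$, uniformly in $\theta$, and $\det A(z;\theta)\ne0$ for $|z|=1$, $\theta\in\Theta$.
\item[(F)] Each $f_k$ has a finite second moment and finitely many jumps. On each of the intervals into which the jumps divide $\R$, it is absolutely continuous and H\"older with some exponent $\gamma\in(0,1]$, and $\int(1+|x|)|f_k'(x)|dx<\infty$. Each of $f_1,\dots,f_r$ has at least one jump.
\item[(I)] For $\theta\in\Theta\setminus\{\theta_0\}$, some row of $G(\cdot;\theta)$ has at least two nonzero coefficients. For $u\ne0$, the derivative $u\cdot\nabla G(\cdot;\theta_0)$ is not a constant diagonal matrix.
\end{enumerate}
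Condition (I) says that the parametrization removes the indeterminacies of scale, order and delay of the sources, both globally and to first order.

Label the jumps of $f_1,\dots,f_r$ by $i=1,\dots,J$, ordered by source and then by position. Jump $i$ belongs to $f_{k(i)}$ and is located at $a_i$. Write
$$
q_i^\pm=f_{k(i)}(a_i\pm),\qquad q_i(s)=q_i^-\one{s<0}+q_i^+\one{s\ge0}.
$$
One of $q_i^\pm$ may vanish, as it does at an edge of the support.

The estimator is built in three steps. Let $m=\lceil\ln^2n\rceil$, and for $k\le r$ define the residuals
$$
e_{k,t}(\theta)=\sum_{|j|\le m}\big(A_j(\theta)X_{t-j}\big)_k,\qquad m<t\le n-m .
$$
Let $\widehat F_k(\cdot;\theta)$ be their empirical distribution function, and set
$$
\D_bF(x)=\big(F(x+b)-2F(x)+F(x-b)\big)/b .
$$

\smallskip\noindent\emph{Step 1.} Let $\Theta_n\subset\Theta$ be an $n^{-1/3}$-net with $O(n^{p/3})$ points. With $b=n^{-1/4}$, let $\bar\theta$ maximize $\min_{k\le r}\sup_x|\D_b\widehat F_k(x;\theta)|$ over $\Theta_n$.

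\smallskip\noindent\emph{Step 2.} Now take $b=n^{-1/8}$ and $\bar F_k=\widehat F_k(\cdot;\bar\theta)$. For each $k\le r$, consider the points $x\in n^{-1}\Z$ with $|\D_b\bar F_k(x)|>1/\ln n$. Select from left to right a maximal subset of them with gaps larger than $2b$. Call the selected points $\bar a_i$, labelled in the same way as the jumps. With $k=k(i)$, put
$$
\hat q_i^\pm=\max\Big(\frac1{\ln n},\ \frac{|\bar F_k(\bar a_i\pm2b)-\bar F_k(\bar a_i\pm b)|}{b}\Big),
$$
and define $\hat q_i(s)$ accordingly. Regress $\nabla e_{k,t}(\bar\theta)$ on $1$ and $e_{k,t}(\bar\theta)$ by least squares, and let $\hat\mu_i\in\R^p$ be the fitted value at $\bar a_i$.

\smallskip\noindent\emph{Step 3.} Let $\Pi_n$ be the probability measure on the set
$$
\big\{(\theta,x):\ \theta\in\Theta,\ |\theta-\bar\theta|\le n^{-1/10},\ \max_i|x_i-\bar a_i|\le n^{-1/10}\big\}
$$
with density proportional to
\begin{equation}\label{QL}
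\prod_i\Big[\exp\big(-n(\hat q_i^+-\hat q_i^-)(\theta\cdot\hat\mu_i-x_i)\big)\prod_t\hat q_i\big(e_{k(i),t}(\theta)-x_i\big)\Big].
\end{equation}
The estimator is $\widetilde\theta_n=\int\theta\,d\Pi_n$. If one of these operations is undefined, put $\widetilde\theta_n=\bar\theta$.

\medskip
To describe the limit, let $\xi_{k,t}=\sum_{j,l}\nabla G_j(\theta_0)_{kl}\,S_{l,t-j}\in\R^p$. Let $\xi^{(i)}$ be $\xi_{k(i),0}$ with $S_{k(i),0}$ replaced by $a_i$, and denote its law by $\nu_i$ and its mean by $\mu_i$. Take independent Poisson processes $\N_i$ on $\R\times\R^p$ with intensities $q_i(s)\,ds\,\nu_i(d\xi)$. For $h=(u,v)\in\R^p\times\R^J$ put
\begin{equation}\label{Z}
Z(h)=\prod_{i=1}^J\Big[e^{-(q_i^+-q_i^-)(u\cdot\mu_i-v_i)}\prod_{(s,\xi)\in\N_i}\frac{q_i(s+u\cdot\xi-v_i)}{q_i(s)}\Big].
\end{equation}
For $h$ in a bounded set, only finitely many factors differ from one. The next statement is proved in Appendix \ref{app}.

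\begin{prop}\label{prop}
Almost surely $0<\int Z(h)dh<\infty$. The random probability $\pi(dh)=Z(h)dh/\int Z$ satisfies $\E\int|h|^\ell\pi(dh)<\infty$ for all $\ell\ge0$. For every measurable $g\ge0$,
\begin{equation}\label{shift}
\E g(\pi)=\E\int g\big(\pi(h+\cdot)\big)\,\pi(dh).
\end{equation}
In particular, $\tilde u=\int u\,\pi(dh)$ satisfies $\E|\tilde u|^2=\E\int|u-\tilde u|^2\pi(dh)\in(0,\infty)$.
\end{prop}

Efficiency is measured against local perturbations of $\theta$ and of the jump positions. Fix smooth compactly supported functions $\chi_i$, equal to $1$ near $a_i$ and to $0$ near the other jumps of $f_{k(i)}$, and put
$$
\tau_v(S)_{k,t}=S_{k,t}+\frac1n\sum_{i:\,k(i)=k}v_i\chi_i(S_{k,t}).
$$
This map moves jump $i$ to $a_i+v_i/n$. Let $\P_{n,h}$ be the law of $X^n$ when the parameter is $\theta_0+u/n$ and the sources are $\tau_v(S)$.

\begin{thm}\label{thm}
Assume {\rm(A)}, {\rm(F)} and {\rm(I)}. Let $h_n=(u_n,v_n)$ be a bounded sequence and $\theta_n=\theta_0+u_n/n$.
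\begin{enumerate}
\item Under $\P_{n,h_n}$, the error $n(\widetilde\theta_n-\theta_n)$ converges in law to $\tilde u$.
\item For $\beta\in(0,1)$, the ball around $\widetilde\theta_n$ to which the $\theta$-marginal of $\Pi_n$ gives mass $\beta$ contains $\theta_n$ with $\P_{n,h_n}$-probability tending to $\beta$.
\item Every sequence of estimators $T_n$ satisfies
$$
\lim_{L\to\infty}\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|h|\le M}
\E_{n,h}\Big(L\wedge\big|n(T_n-\theta_0)-u\big|^2\Big)\ge\E|\tilde u|^2 .
$$
For $T_n=\widetilde\theta_n$ equality holds, also with $\limsup$ in place of $\liminf$.
\end{enumerate}
\end{thm}

\begin{rem}
The lower bound holds in a model where the densities are known except for the positions of their jumps. The estimator attains it without knowing even the number of jumps. Thus ignorance of the shape of the densities costs nothing asymptotically.
\end{rem}

The passage from a likelihood field to a Bayes estimator follows the scheme of \cite{IH}, and minimaxity of Pitman estimators in translation invariant experiments is classical \cite{Strasser}. Step 2 uses one-sided window differences, as in \cite{Muller}. Estimated nuisance quantities were inserted into a Bayes procedure with a Poisson limit in \cite{Yu}, for threshold regression. The reduction of a likelihood containing a geometrically stable filter to nearly independent rare events appears in \cite{ChK}, for threshold autoregression; we use the Chen--Stein bound in place of blocking.

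\subsection{Generalizations}
\

\medskip\noindent{\bf 1.}
If the jump positions are known, fix $x_i=a_i$ in \eqref{QL}. The proof applies without change on the subspace $v=0$. The estimator then attains the bound of the model with completely known densities.

\medskip\noindent{\bf 2.}
Lemma \ref{lem-lr} uses neither (I) nor the presence of jumps. If $f_1,\dots,f_r$ have no jumps but satisfy the rest of (F), it gives $Z\equiv1$. Then $\P_{n,h}$ and $\P_{n,0}$ merge in total variation for every $h$, and the rate $1/n$ cannot be attained locally uniformly.

\medskip\noindent{\bf 3.}
Step 1 may be replaced by any $\sqrt n$-consistent estimator, such as one based on cumulants, rounded to $\Theta_n$. The later steps use only the bound $|\bar\theta-\theta_0|\le Cn^{-1/4}$.

\medskip\noindent{\bf 4.}
Unbounded densities, sources with infinite variance and additive sensor noise are not covered. They may lead to other rates.

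\medskip
Section \ref{sec-pf} contains the proof of Theorem \ref{thm}. Section \ref{sec-ex} applies it to the standard models, and Appendix \ref{app} collects the facts on rare events and on the limit field.

\section{The proof of Theorem \ref{thm}}\label{sec-pf}

\subsection{The notations}
The positive constants $C$ and $c$ may change from line to line. They depend on the true system, the densities and a bound on the true local parameter. Statements are for $n$ large, and ``whp'' means with probability tending to one. We write $y_\pm=\max(\pm y,0)$.

All local models are realized on one probability space, with $S_{k,t}\sim f_k$ and $X=A(\theta_0+u/n)^{-1}\tau_v(S)$, where filters act on sequences. Until Section \ref{sec-lb} the true local parameter is $h_n$.

By (A) and Cauchy's estimates, the inverses and products of our filters also have geometrically decaying coefficients, as do their first two derivatives in $\theta$. Fix $\varrho<1$ strictly larger than the finitely many decay rates which occur. With $|S_t|=\sum_k|S_{k,t}|$, put
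$$
V_t=1+\sum_{|j|\le m}\varrho^{|j|}|S_{t-j}|,\qquad
\bar V_t=\sum_{j\in\Z}\varrho^{m\vee|j|}\big(1+|S_{t-j}|\big).
$$
The output of any of these filters at time $t$ is bounded by $C(V_t+\bar V_t)$. Truncation at lag $m$, whether the input is $S$ or $X$, changes the output by at most $C\bar V_t$. Since $\E V_t^2\le C$ and $\E\bar V_t\le Cm\varrho^m$, the event
$$
\Omega_n=\big\{V_t\le n^{2/3}\text{ and }\bar V_t\le n^{-3}\text{ for all }|t|\le2n\big\}
$$
holds whp. Let $\xi^m_{k,t}$ be $\xi_{k,t}$ truncated at lag $m$, so that $|\xi^m_{k,t}|\le CV_t$. Put
$$
s_{i,t}=n(S_{k(i),t}-a_i),\qquad \eta_i(h)=u\cdot\xi^{(i)}-v_i .
$$
We shall use the bound
\begin{equation}\label{norm}
\sum_i\E|\eta_i(h)|\ge c|h| .
\end{equation}
To see it, note that the left side is a seminorm. If it vanishes, every $u\cdot\xi^{(i)}$ is constant. Each of the first $r$ sources has a jump, so $u\cdot\nabla G(\cdot;\theta_0)$ is constant and diagonal. Hence $u=0$ by (I), and then $v=0$.

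\subsection{Preliminaries}
Step 1 works because a sum of two independent sources has a Lipschitz density. A jump can therefore be seen only near $\theta_0$.

\begin{lem}\label{lem-pilot}
Whp $|\bar\theta-\theta_0|\le Cn^{-1/4}$, and Step 2 selects exactly one point $\bar a_i$ for each jump, with $|\bar a_i-a_i|\le n^{-1/8}$, and no other points. Moreover $\hat q_i^\pm\to q_i^\pm$ and $\hat\mu_i\to\mu_i$ in probability.
\end{lem}

\begin{proof}
Let $F_k(\cdot;\theta)$ be the distribution function of $(G(\theta)S)_{k,0}$ and let $F_k=F_k(\cdot;\theta_0)$. By compactness, the largest absolute coefficient in each row of $G(\theta)$ is bounded away from zero. Hence these functions are uniformly Lipschitz.

Let $e^\circ_{k,t}(\theta)$ be $(G(\theta)S)_{k,t}$ truncated at lag $m$. Its distribution function is within $C/n$ of $F_k(\cdot;\theta)$. On $\Omega_n$,
$$
|e_{k,t}(\theta)-e^\circ_{k,t}(\theta)|\le CV_t/n+C\bar V_t\le Cn^{-1/3}.
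$$
The sequence $e^\circ_{k,t}(\theta)$ splits into $2m+1$ i.i.d.\ subsequences. By the Dvoretzky--Kiefer--Wolfowitz inequality, its empirical distribution function deviates from its mean by more than $n^{-1/3}$ in the supremum norm with probability at most $Cm\exp(-cn^{1/3}/m)$. A union bound shows that whp
\begin{equation}\label{emp}
\max_{k\le r}\max_{\theta\in\Theta_n}\sup_x|\widehat F_k(x;\theta)-F_k(x;\theta)|\le Cn^{-1/3}.
\end{equation}

Next, $(G(\theta)S)_{k,0}=\kappa S_{k,0}+U$, where $U$ is independent of $S_{k,0}$ and $|\kappa-1|+\E|U|\le C|\theta-\theta_0|$. By (F), both $f_k(x)$ and $xf_k(x)$ have bounded variation and so are bounded. For $\theta$ near $\theta_0$ we have $F_k(x;\theta)=\E F_k((x-U)/\kappa)$. Therefore, for all $\theta\in\Theta$,
\begin{equation}\label{lip}
\sup_x|F_k(x;\theta)-F_k(x)|\le C|\theta-\theta_0| .
\end{equation}

Let $b=n^{-1/4}$. Since $\D_bF_{k(i)}(a_i)\to q_i^+-q_i^-\neq0$, the bounds \eqref{emp} and \eqref{lip} show that the criterion of Step 1 is at least $c$ at the point of $\Theta_n$ nearest to $\theta_0$. By \eqref{emp} again, $\sup_x|\D_bF_k(x;\bar\theta)|\ge c/2$ for all $k\le r$.

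Let $g_k(\theta)$ be the second largest absolute coefficient of row $k$. The convolution of two densities is Lipschitz, with constant at most the total variation of the first times the supremum of the second. Applying this to the two largest terms of the row gives $|\D_bF_k(x;\theta)|\le Cb/g_k(\theta)$. Thus $\max_kg_k(\bar\theta)\le Cb$. On the other hand,
$$
\max_kg_k(\theta)\ge c|\theta-\theta_0|,\qquad\theta\in\Theta .
$$
Near $\theta_0$ this follows from Taylor's formula and the second part of (I). Elsewhere it follows from compactness and the first part. Hence $|\bar\theta-\theta_0|\le Cn^{-1/4}$.

Now let $b=n^{-1/8}$. By \eqref{emp} and \eqref{lip}, $\sup_x|\bar F_k-F_k|\le Cb^2$, and so $|\D_b\bar F_k-\D_bF_k|\le Cb$. At distance more than $b$ from the jumps, $|\D_bF_k|\le Cb^\gamma$. At the grid point nearest to a jump, $|\D_bF_k|\ge c$. So the candidate points of Step 2 lie in the intervals $[a_i-b,a_i+b]$, each interval contains at least one, and exactly one per interval is selected. The windows which define $\hat q_i^\pm$ lie on the correct sides of $a_i$, whence $\hat q_i^\pm\to q_i^\pm$.

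Finally, $e_{k,t}(\bar\theta)-S_{k,t}$ and $\nabla e_{k,t}(\bar\theta)-\xi_{k,t}$ are $O(n^{-1/4}V_t)$ whp, and $n^{-1}\sum_tV_t^2$ is bounded in probability. By the ergodic theorem, the fitted line converges to the best linear predictor of $\xi_{k,0}$ from $S_{k,0}$. The function $x\mapsto\E(\xi_{k,0}\mid S_{k,0}=x)$ is affine, so the limit at $a_i$ is $\mu_i$.
\end{proof}

We now pass to the local coordinates
$$
\theta=\theta_n+u/n,\qquad x_i=a_i+(v_{n,i}+v_i)/n .
$$
The support of $\Pi_n$ becomes a set $\U_n$, which whp contains $\{|h|\le cn^{9/10}\}$ and is contained in $\{|h|\le Cn^{9/10}\}$. Define the crossing counts
\begin{align*}
N_i^+(h)&=\#\{t:\ s_{i,t}<0\le e_{k(i),t}(\theta)-x_i\},\\
N_i^-(h)&=\#\{t:\ s_{i,t}\ge0>e_{k(i),t}(\theta)-x_i\}.
\end{align*}
Up to a factor free of $h$, the function \eqref{QL} equals $\widehat Z_n(h)$, where
\begin{equation}\label{Zhat}
\ln\widehat Z_n(h)=\sum_i\Big[\big(N_i^+(h)-N_i^-(h)\big)\ln\frac{\hat q_i^+}{\hat q_i^-}-(\hat q_i^+-\hat q_i^-)(u\cdot\hat\mu_i-v_i)\Big].
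\end{equation}

With $k=k(i)$, Taylor's formula for $A(\theta)A(\theta_n)^{-1}$ gives, on $\Omega_n$ and for $|h|\le Cn^{9/10}$,
\begin{multline*}
n\big(e_{k,t}(\theta)-x_i\big)=s_{i,t}+\Big[\sum_{l:\,k(l)=k}v_{n,l}\chi_l(S_{k,t})-v_{n,i}\Big]\\
+u\cdot\xi^m_{k,t}-v_i+O\big(n^{-1/10}(1+|h|)V_t\big).
\end{multline*}
The bracket is a Lipschitz function of $S_{k,t}$ which vanishes at $a_i$, so it is $O(|s_{i,t}|/n)$. Dividing by a factor $1+O(1/n)$, we see that $e_{k,t}(\theta)-x_i$ has the same sign as
\begin{equation}\label{sign}
s_{i,t}+u\cdot\xi^m_{k,t}-v_i+\eps_{i,t}(h),\qquad|\eps_{i,t}(h)|\le Cn^{-1/10}(1+|h|)V_t .
\end{equation}

\subsection{Convergence of finite dimensional distributions}

\begin{lem}\label{lem-fdd}
The finite dimensional distributions of $\widehat Z_n$ converge to those of $Z$, and $\sup_{|h|\le M}\widehat Z_n(h)$ is bounded in probability for each $M$. If $q_i^\mp=0$, then whp
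\begin{equation}\label{null}
N_i^\pm(h)\le n^{-\gamma/20}(1+|h|)\qquad\text{for all }h\in\U_n .
\end{equation}
\end{lem}

\begin{proof}
Suppose $q_i^\mp=0$, and let $R=1,2,4,\dots$ range up to $Cn^{9/10}$. For $|h|\le R$, \eqref{sign} bounds $N_i^\pm(h)$ by $\#\{t:0\le\mp s_{i,t}\le CRV_t\}$. By Lemma \ref{lem-rare}(b), this count has mean at most $CRn^{-\gamma/10}$. It therefore exceeds $Rn^{-\gamma/20}/2$ with probability at most $Cn^{-\gamma/20}$. Summing over the $O(\ln n)$ values of $R$ proves \eqref{null}.

By \eqref{sign} and Lemma \ref{lem-rare}(c), for finitely many $h$ the counts $N_i^\pm(h)$ converge jointly to the crossing counts of the processes $\N_i$. If $q_i^-$ and $q_i^+$ are positive, Lemma \ref{lem-pilot} shows that the $i$th term of \eqref{Zhat} produces the $i$th factor of \eqref{Z}. If $q_i^-=0$, then whp $N_i^+$ vanishes on bounded sets by \eqref{null}, and
$$
(\hat q_i^-/\hat q_i^+)^{N_i^-(h)}-\one{N_i^-(h)=0}\to0
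$$
in probability. This again gives the factor in \eqref{Z}. The case $q_i^+=0$ is symmetric.

The same observations show that whp
$$
\sup_{|h|\le M}\ln\widehat Z_n(h)\le C(1+M)+C\,\#\{(i,t):|s_{i,t}|\le C(1+M)V_t\}.
$$
The last count has bounded mean by Lemma \ref{lem-rare}(a).
\end{proof}

\subsection{Tightness}

\begin{lem}\label{lem-tight}
There is $c>0$ such that
$$
\lim_{M\to\infty}\limsup_n\P\big(\widehat Z_n(h)>e^{-c|h|}\text{ for some }h\in\U_n\text{ with }|h|\ge M\big)=0 .
$$
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$. We first show that, with probability at least $1-C_\delta/M-o(1)$,
\begin{equation}\label{lln}
\big|N_i^\pm(h)-q_i^\mp\,\E\eta_i(h)_\pm\big|\le C\delta|h|\qquad\text{for all }i\text{ and }h\in\U_n,\ |h|\ge M,
\end{equation}
where $C$ does not depend on $\delta$.

Cover $\{1\le|h|\le2\}$ by finitely many balls of radius $\delta$, with centers $h^*=(u^*,v^*)$ in this set. Let $R=2^jM\le Cn^{9/10}$. If $|h/R-h^*|\le\delta$, then by \eqref{sign} $N_i^+(h)$ lies between the two counts
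$$
\#\big\{t:\ 0<-s_{i,t}\le R\,(u^*\cdot\xi^m_{k(i),t}-v_i^*\pm C\delta V_t)\big\}.
$$
By Lemma \ref{lem-rare}(b), both have mean $Rq_i^-\E\eta_i(h^*)_++O(\delta R)$. Their summands are $2m$-dependent, so by Lemma \ref{lem-rare}(a) their variances are at most
$$
CR+Cnm(R/n)^2\le CR .
$$
Each of them thus deviates from its mean by more than $\delta R$ with probability at most $C/(\delta^2R)$. Sum over the centers and over $j\ge0$, and argue in the same way for $N_i^-$. Since $\E\eta_i(h)_\pm$ is positively homogeneous and Lipschitz in $h$, this gives \eqref{lln}.

Suppose $q_i^\pm>0$, and let $\lambda=\ln(q_i^+/q_i^-)$. By \eqref{lln} and Lemma \ref{lem-pilot}, the $i$th term of \eqref{Zhat} is at most
$$
\big(q_i^-\lambda-q_i^++q_i^-\big)\E\eta_i(h)_++\big(q_i^+-q_i^--q_i^+\lambda\big)\E\eta_i(h)_-+C\delta|h| .
$$
Both coefficients are negative, because $\ln y<y-1$ for $y\ne1$.

Suppose $q_i^-=0$. Whp $2\le\ln(\hat q_i^+/\hat q_i^-)\le C+\ln\ln n$. By \eqref{null}, the contribution of $N_i^+$ is $o(|h|)$, uniformly in $|h|\ge1$. The $i$th term is therefore at most
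$$
-2q_i^+\E\eta_i(h)_--q_i^+\E\eta_i(h)+C\delta|h|=-q_i^+\E|\eta_i(h)|+C\delta|h| .
$$
The case $q_i^+=0$ is symmetric. In all cases $\ln\widehat Z_n(h)\le-c\sum_i\E|\eta_i(h)|+C\delta|h|$. It remains to use \eqref{norm} and to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)} of Theorem \ref{thm}]
Take finitely many continuous functions $g$ of at most linear growth. For fixed $K$ and $M$, the integrals $\int_{|h|\le M}g\,(\widehat Z_n\wedge K)\,dh$ are bounded. Their mixed moments converge to those of the same integrals of $Z$, by Fubini's theorem and Lemma \ref{lem-fdd}. The truncation at $K$ can be removed by the same lemma. The restriction to $|h|\le M$ can be removed by Lemma \ref{lem-tight} and Proposition \ref{prop}.

Hence the integrals $\int_{\U_n}g\widehat Z_n\,dh$ converge jointly in law to $\int gZ\,dh$. Thus $\Pi_n$, in local coordinates, converges in law to $\pi$, jointly with its mean. This proves (1).

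Since $\pi$ is absolutely continuous, we also obtain
$$
\Pi_n\big(|\theta-\widetilde\theta_n|\le|\theta_n-\widetilde\theta_n|\big)\Longrightarrow\pi\big(|u-\tilde u|\le|\tilde u|\big).
$$
By \eqref{shift}, the limit has the same law as $\pi(|u-\tilde u|\le|u'-\tilde u|)$, where $(u',v')$ is sampled from $\pi$. Given $\pi$, this is a continuous distribution function evaluated at a sample from it. It is therefore uniform on $[0,1]$, which proves (2).
\end{proof}

\subsection{The lower bound}\label{sec-lb}
The likelihood of $X^n$ is in general an integral over infinitely many unobserved sources. We avoid it by passing to a more informative experiment with an explicit likelihood.

\begin{lem}\label{lem-lr}
For $h$ in any bounded set and $n$ large, there is an observation $Y$, with densities $p_{n,h}$, such that $X^n$ is a function of $Y$ which does not depend on $h$. For every fixed $h_0$, the finite dimensional distributions of
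$$
Z_n(h)=p_{n,h_0+h}(Y)/p_{n,h_0}(Y)
$$
under the parameter $h_0$ converge to those of $Z(h)$.
\end{lem}

\begin{proof}
\emph{The enlarged experiment.} Call an index $\alpha=(k,t)$ inner if $-m<t\le n+m$, and outer otherwise. Let $\Gamma$ consist of the rows of the operator $A(\theta_0)^{-1}$ with $1\le t\le n$, and split its columns into $\Gamma^\inn$ and $\Gamma^\out$. Under the parameter $h$,
$$
X^n=\Gamma\big(S+\Psi_h(S)\big),\qquad\Psi_h(S)=G(\theta_0+u/n)^{-1}\tau_v(S)-S .
$$
Since $A(\theta_0)$ is bounded on $\ell^2$, we have $\Gamma\Gamma^\top\ge cI$. The operator norm of $\Gamma^\out$ is at most $C\varrho^m$, so $\Gamma^\inn$ has a right inverse of bounded norm. Multiplying it by $\Gamma^\out$ gives a matrix $Q$ with
$$
\Gamma^\inn Q=\Gamma^\out,\qquad|Q_{\alpha,(l,t)}|\le C\varrho^{\operatorname{dist}(t,[1,n])}.
$$
Define
$$
Y^\out=S^\out,\qquad Y^\inn=S^\inn+B_h(S),\qquad B_h=\Psi_h^\inn+Q\Psi_h^\out .
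$$
Then $\Gamma Y=X^n$ exactly, and the law of $Y^\out$ does not depend on $h$.

Fix $S^\out$. The Jacobian matrix $K_h(S)$ of $B_h$ with respect to $S^\inn$ has absolute row sums at most $C/n$ everywhere. Thus $S^\inn\mapsto Y^\inn$ is the identity plus a smooth contraction in the supremum norm, and hence a diffeomorphism. Under $h_0$, let $S^*$ be the solution of
\begin{equation}\label{star}
S^{*,\inn}+B_{h_0+h}(S^*)=S^\inn+B_{h_0}(S),\qquad S^{*,\out}=S^\out .
\end{equation}
By the change of variables formula,
\begin{equation}\label{LR}
Z_n(h)=\frac{\det(I+K_{h_0}(S))}{\det(I+K_{h_0+h}(S^*))}\ \prod_{\alpha=(k,t)\text{ inner}}\frac{f_k(S^*_\alpha)}{f_k(S_\alpha)} .
\end{equation}

\emph{The displacement.} For $\alpha=(k,t)$ put
$$
\zeta_\alpha(h)=u\cdot\xi_\alpha-\sum_{i:\,k(i)=k}v_i\chi_i(S_\alpha),
$$
and abbreviate it to $\zeta_\alpha$. It is linear in $h$, and Taylor's formula gives
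$$
\Psi_h(S)_\alpha=-\zeta_\alpha(h)/n+O\big((V_t+\bar V_t)/n^2\big).
$$
Also $\E\|Q\Psi_h^\out\|_\infty\le C\varrho^m$. Hence whp $B_{h_0}(S)-B_{h_0+h}(S)=\zeta/n+O(n^{-4/3})$ in the supremum norm. Since $B_{h_0+h}$ is $C/n$-Lipschitz, \eqref{star} gives, whp,
\begin{equation}\label{disp}
\|S^*-S\|_\infty\le Cn^{-1/3},\qquad\max_{\alpha\text{ inner}}\big|n(S^*_\alpha-S_\alpha)-\zeta_\alpha\big|\le Cn^{-1/3}.
\end{equation}

\emph{The determinants.} The matrices $K_h$ have order $O(n)$ and eigenvalues $O(1/n)$, so $\ln\det(I+K_h)=\operatorname{tr}K_h+O(1/n)$. The diagonal entries of $K_h$ are $-n^{-1}\partial\zeta_\alpha(h)/\partial S_\alpha+O(n^{-2})$.

Let $\bar\zeta_k(x)=\E(\zeta_{k,0}\mid S_{k,0}=x)$. The variable $\zeta_\alpha$ is a function of $S_\alpha$ plus a term independent of $S_\alpha$. So $\partial\zeta_\alpha/\partial S_\alpha=\bar\zeta_k'(S_\alpha)$, and this function is bounded and Lipschitz. By \eqref{disp} and the law of large numbers, the logarithm of the ratio of determinants in \eqref{LR} converges in probability to
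\begin{equation}\label{det}
\sum_k\int\bar\zeta_k'(x)f_k(x)\,dx .
\end{equation}

\emph{The crossings.} Call $\alpha$ a crossing if a jump of $f_k$ lies between $S_\alpha$ and $S^*_\alpha$. For $k>r$ we have $\zeta_\alpha=0$, so by \eqref{disp} there are whp no crossings. At a crossing of $a_i$, both $S_\alpha$ and $S_\alpha^*$ are within $Cn^{-1/3}$ of $a_i$, and therefore $\zeta_\alpha=u\cdot\xi_\alpha-v_i$.

Lemma \ref{lem-rare}(c) now applies. The number of crossings is bounded in probability, and whp none starts on a side where $q_i=0$. The product in \eqref{LR} over the crossings converges in law to
\begin{equation}\label{cross}
\prod_i\prod_{(s,\xi)\in\N_i}\frac{q_i(s+u\cdot\xi-v_i)}{q_i(s)},
\end{equation}
jointly for finitely many $h$.

\emph{The other factors.} These are equal to $1+\rho_\alpha$, where we put
$$
\rho_\alpha=\frac1{f_k(S_\alpha)}\int_{S_\alpha}^{S^*_\alpha}f_k'(y)\,dy,\qquad
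\psi_\alpha=\zeta_\alpha\frac{f_k'(S_\alpha)}{f_k(S_\alpha)} .
$$
We claim that
\begin{equation}\label{lin}
\sum_{\alpha\text{ inner}}|\rho_\alpha-\psi_\alpha/n|\to0\quad\text{in probability.}
\end{equation}
Let $\zeta(x)$ be $\zeta_{k,0}$ with $S_{k,0}$ replaced by $x$. Then $|\zeta(x)|\le C(H+|x|)$, where $H\ge1$ is an integrable function of the other sources. For a function $g$ define
$$
\|g\|_n=\E\int\sup_{|w-\zeta(x)|\le Cn^{-1/3}}\Big|n\int_x^{x+w/n}g(y)\,dy-\zeta(x)g(x)\Big|\,dx .
$$
On the event \eqref{disp}, the sum in \eqref{lin} is dominated by a variable with mean at most $C\sum_k\|f_k'\|_n$.

The inequality $|y-x|\le C(H+|x|)/n$ implies $|y-x|\le2C(H+|y|)/n$. By Fubini's theorem, the integral under the expectation is thus at most $C\int(H+|y|)|g(y)|dy$. So the seminorms $\|g\|_n$ are bounded by $C\int(1+|y|)|g(y)|dy$, uniformly in $n$. If $g$ is continuous with compact support, the integral under the expectation tends to zero, and $\|g\|_n\to0$ by dominated convergence. By density, $\|f_k'\|_n\to0$, which proves \eqref{lin}.

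For each $k$ the sequence $\psi_{k,t}$ is stationary, ergodic and integrable. Its mean is $\int\bar\zeta_kf_k'$, because $f_k'=0$ almost everywhere on $\{f_k=0\}$. Together with \eqref{lin}, this shows that $\max_\alpha|\rho_\alpha|\to0$ in probability and that $\sum_\alpha|\rho_\alpha|$ is bounded in probability. Omitting a bounded number of terms does not affect the limit. Hence the sum of $\ln(1+\rho_\alpha)$ over the non-crossings converges in probability to $\sum_k\int\bar\zeta_kf_k'$.

Add this limit to \eqref{det} and integrate between consecutive jumps. The terms at infinity vanish, since $\bar\zeta_kf_k$ and its derivative are integrable. We get
$$
\sum_k\int(\bar\zeta_kf_k)'\,dx=-\sum_i(q_i^+-q_i^-)(u\cdot\mu_i-v_i).
$$
This is the exponent in \eqref{Z}, and \eqref{cross} is the remaining factor.
\end{proof}

\begin{proof}[Proof of part {\rm(3)} of Theorem \ref{thm}]
For a probability $\omega$ on $\R^{p+J}$ let
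$$
\mathcal R_L(\omega)=\inf_{w\in\R^p}\int\big(L\wedge|w-u|^2\big)\,\omega(dh).
$$
This functional is bounded and translation invariant. It is weakly continuous, because the integrands are uniformly bounded and uniformly Lipschitz.

Put the uniform prior on $\Lambda=\delta\Z^{p+J}\cap\{|h|\le M\}$. Since $T_n$ is a function of $Y$, its maximal risk over $\Lambda$ is at least the Bayes risk in the enlarged experiment. That risk is the average over $h_0\in\Lambda$ of $\E_{n,h_0}\mathcal R_L(\omega_n)$, where $\omega_n$ has weights proportional to $Z_n(h)$, $h\in\Lambda-h_0$. As $Z_n(0)=1$, Lemma \ref{lem-lr} allows us to replace $Z_n$ by $Z$ when $n\to\infty$.

Now let $M\to\infty$. For all but a vanishing fraction of the points $h_0$, the set $\Lambda-h_0$ contains every lattice point with $|h|\le\sqrt M$. By \eqref{env}, $Z$ is almost surely summable over the lattice. So the average tends to $\E\mathcal R_L(\pi_\delta)$, where $\pi_\delta$ has weights proportional to $Z(h)$, $h\in\delta\Z^{p+J}$.

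The field $Z$ is continuous outside a locally finite union of hyperplanes and has the summable envelope \eqref{env}. Hence $\pi_\delta\to\pi$ weakly, almost surely, as $\delta\to0$. This gives the lower bound $\E\mathcal R_L(\pi)$.

As $L\to\infty$, the minimizers in $\mathcal R_L(\pi)$ stay bounded. Fatou's lemma along a convergent subsequence shows that $\mathcal R_L(\pi)$ increases to $\int|u-\tilde u|^2\pi(dh)$. Monotone convergence and Proposition \ref{prop} prove the inequality.

Part (1) holds for every bounded sequence $h_n$. So the truncated risk of $\widetilde\theta_n$ converges to $\E(L\wedge|\tilde u|^2)$ uniformly over $|h|\le M$, which proves the equality.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Independent component analysis}
Let $A(z;\theta)=W$ have unit diagonal, and let $\theta$ consist of its off-diagonal entries. Take for $\Theta$ a compact set of nonsingular matrices, no two of which differ only by the order and scale of their rows. Then the first part of (I) holds. For the second, if $\dot WW_0^{-1}=D$ is diagonal, then $\dot W=DW_0$, and the diagonal entries give $D=0$.

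Each row has its own parameters, so \eqref{Z} factorizes over the rows. The diagonal entries of $u\cdot\nabla G$ can be absorbed into $v$ by a linear change of variables. Consequently the vectors $n\big((\widetilde W_nW_0^{-1})_{kl}\big)_{l\ne k}$, $k=1,\dots,d$, are asymptotically independent, and their limits do not depend on $W_0$.

For sources uniform on $[-\frac12,\frac12]$, the integral over $v$ is explicit. Each of these limits is then distributed as
$$
\frac{\int_{\R^{d-1}}u\,e^{\varphi_1(u)+\varphi_2(u)}du}{\int_{\R^{d-1}}e^{\varphi_1(u)+\varphi_2(u)}du}.
$$
Here $\varphi_1$ and $\varphi_2$ are independent copies of $\min_j(\sigma_j+u\cdot U_j)$, where the $\sigma_j$ are the arrival times of a unit rate Poisson process and the $U_j$ are independent and uniform on $[-\frac12,\frac12]^{d-1}$.

Theorem \ref{thm} with $r=1$, together with the second generalization above, gives a criterion for a single row. Among densities with the regularity in (F), a row of $W$ can be estimated locally uniformly at rate $1/n$ if and only if its own source has a jump. The other sources may all be Gaussian.

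\subsection{Time series models}
For the causal structural VAR, $A(z;\theta)=W-\sum_{j=1}^PB_jz^j$, with $W$ restricted as above and $\det A\ne0$ on the closed unit disk. Then $G$ is analytic in the disk and $G(0;\theta)=WW_0^{-1}$ is nonsingular. If every row of $G$ has a single nonzero coefficient, $G$ must therefore be constant. Condition (I) now follows as for ICA.

For the scalar ARMA model, $A=\phi/\psi$, where $\phi(0)=\psi(0)=1$ and neither polynomial vanishes on the unit circle. The zeros may lie on either side of it. Suppose the true polynomials $\phi_0,\psi_0$ are coprime and at least one of them has the maximal degree allowed.

The rational function $G=\phi\psi_0/(\psi\phi_0)$ equals $1$ at the origin. If it is a monomial, it is identically $1$, and so $\phi=\phi_0$ and $\psi=\psi_0$. Similarly, if $\dot\phi/\phi_0-\dot\psi/\psi_0$ is constant, it is zero, and so $\dot\phi=\dot\psi=0$. Thus (I) holds. The estimator is efficient without being told whether the model is causal or invertible.

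\appendix
\section{Poisson lemmas used in the proof}\label{app}

Below, $t$ ranges over an interval of $n+O(m)$ integers.

\begin{lem}\label{lem-rare}
Parts {\rm(a)} and {\rm(b)} hold uniformly in $1\le R\le n^{19/20}$.
\begin{enumerate}
\item[(a)] For $K\ge1$ and $(i,t)\ne(i',t')$,
\begin{gather*}
\P\big(|s_{i,t}|\le RV_t,\ V_t\ge K\big)\le\frac{CR}{nK},\\
\P\big(|s_{i,t}|\le RV_t,\ |s_{i',t'}|\le RV_{t'}\big)\le C\frac{R^2}{n^2}.
\end{gather*}
\item[(b)] Let $y$ be a fixed affine function of $(\xi^m_{k(i),t},V_t)$, and let $y^\circ$ be its value when $S_{k(i),t}$ is replaced by $a_i$. Then
$$
\frac nR\,\P\big(0<\pm s_{i,t}\le Ry\big)=q_i^\pm\,\E y^\circ_++O\big((R/n)^\gamma\big).
$$
\item[(c)] Let $y_{i,t}(h)=u\cdot\xi^m_{k(i),t}-v_i+\eps_{i,t}(h)$, where $\max_t|\eps_{i,t}(h)|/V_t\to0$ in probability. The counts
$$
\#\{t:s_{i,t}<0\le s_{i,t}+y_{i,t}(h)\},\qquad\#\{t:s_{i,t}\ge0>s_{i,t}+y_{i,t}(h)\}
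$$
converge in law, jointly over $i$ and finitely many $h$, to the numbers of points of $\N_i$ in $\{s<0\le s+u\cdot\xi-v_i\}$ and $\{s\ge0>s+u\cdot\xi-v_i\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V'$ be $V_t$ with $S_{k(i),t}$ replaced by zero. Since $R/n\to0$, the inequality $|s_{i,t}|\le RV_t$ implies $V_t\le CV'$. The density of $S_{k(i),t}$ is bounded, and $V'$ is independent of this variable. So the first probability is at most
$$
\frac{CR}n\,\E V'\one{CV'\ge K}\le\frac{CR}{nK}.
$$

If the two events in the second bound concern different source variables, let $V'$ be $V_t+V_{t'}$ with both variables replaced by zero. On the intersection $V_t+V_{t'}\le CV'$, so its probability is at most $C(R/n)^2\E V'^2$. If they concern the same variable, then $a_i\ne a_{i'}$. This forces $V_t\ge cn/R$, and Chebyshev's inequality applies.

(b) We have $|y-y^\circ|\le C|s_{i,t}|/n$. So the event lies between the events $\{0<\pm s_{i,t}\le\kappa Ry^\circ\}$ with $\kappa=(1+CR/n)^{-1}$ and $\kappa=(1-CR/n)^{-1}$. Condition on the other sources and integrate the density, using $|f_{k(i)}(a_i\pm x)-q_i^\pm|\le Cx^\gamma$ for $x>0$. The claim follows because $\E|y^\circ|^{1+\gamma}\le C$.

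(c) Consider the points $(s_{i,t},\xi^m_{k(i),t},V_t)$, placed in $J$ disjoint copies of $\R^{p+2}$. Let $\bar\nu_i$ be the law of $(\xi^m_{k(i),0},V_0)$ with $m=\infty$ and $S_{k(i),0}=a_i$. Let $B$ be a finite union of bounded boxes whose boundaries are null for the intensities $q_i(s)\,ds\,d\bar\nu_i$. Conditioning on $S_{k(i),t}$ shows that the mean number of points in $B$ converges to the mass of $B$.

We use the Chen--Stein bound \cite[Theorem 1]{AGG}. Suppose each of finitely many indicators $I_\alpha$ is independent of the family of those outside a set $\mathcal B_\alpha\ni\alpha$. Then the total variation distance from $\sum I_\alpha$ to the Poisson law with the same mean is at most a universal constant times
$$
\sum_\alpha\sum_{\alpha'\in\mathcal B_\alpha}\E I_\alpha\E I_{\alpha'}+\sum_\alpha\sum_{\alpha'\in\mathcal B_\alpha\setminus\{\alpha\}}\E I_\alpha I_{\alpha'}.
$$
With the neighborhoods $|t-t'|\le2m$, this is $O(m/n)$ by (a). Thus the means and the void probabilities of all such sets $B$ converge to those of the Poisson process. By Kallenberg's criterion \cite[Proposition 3.22]{Resnick}, the point processes converge to independent Poisson processes with the above intensities. Dropping the last coordinate gives the $\N_i$.

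Whp, every counted point satisfies $|s_{i,t}|\le CV_t$. By (a), the expected number of such points with $V_t\ge K$ is at most $C/K$, and the same is true in the limit. The remaining points lie in a compact set, on which the errors $\eps_{i,t}$ tend to zero uniformly. Almost surely no limit point lies on the boundary of any of the counted regions. So the truncated counts converge, and it remains to let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The product formula for Poisson processes and \eqref{norm} give
$$
\E Z(h)^{1/2}=\exp\Big(-\frac12\sum_i\Big(\sqrt{q_i^+}-\sqrt{q_i^-}\Big)^2\,\E|\eta_i(h)|\Big)\le e^{-c|h|}.
$$
Let $Z^*(h)$ be the supremum of $Z$ over the unit cube centered at $h$. Within this cube, the factor of a point $(s,\xi)$ can change only if $|s+u\cdot\xi-v_i|\le C(1+|\xi|)$. This band has intensity bounded uniformly in $h$. Replace the factors of its points by a common constant upper bound. The same computation then gives
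\begin{equation}\label{env}
\E Z^*(h)^{1/2}\le Ce^{-c|h|},\qquad\text{hence}\qquad\sum_{h\in\Z^{p+J}}Z^*(h)<\infty\quad\text{a.s.}
\end{equation}

Let $\kappa$ be the minimum of $1$ and of $|s|/(1+|\xi|)$ over all points. Then $\P(\kappa<x)\le Cx$. For $|h|<\kappa$ all the factors of the points equal one, so $\int Z\ge c\kappa^{p+J}$. With $c$ as in \eqref{env}, the expected $\pi$-mass of the unit cube at $h$ is at most
$$
\P\big(Z^*(h)>e^{-c|h|}\big)+\P\Big(\int Z<e^{-c|h|/2}\Big)+e^{-c|h|/2}.
$$
All three terms decay exponentially in $|h|$. This proves the moment bound.

To prove \eqref{shift}, consider independent Poisson processes with intensities $q_i(s+u\cdot\xi-v_i)\,ds\,\nu_i(d\xi)$. Restrict their law to the event that no point lies where $q_i(s)=0$. The restricted law has density $Z(h)$ with respect to the law of $(\N_i)$. The shear $(s,\xi)\mapsto(s+u\cdot\xi-v_i,\xi)$ turns these processes into copies of the $\N_i$. For the sheared points the event becomes $\{Z(-h)>0\}$, and on this event their field is $Z(h+\cdot)/Z(h)$. Therefore, for every functional $\Phi\ge0$,
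$$
\E\Big[Z(h)\,\Phi\big(Z(h+\cdot)/Z(h)\big);\ Z(h)>0\Big]=\E\big[\Phi(Z);\ Z(-h)>0\big].
$$
Take $\Phi(Z)=g(\pi)Z(-h)/\int Z$. Since $Z(0)=1$, we obtain
$$
\E\Big[g\big(\pi(h+\cdot)\big)\frac{Z(h)}{\int Z}\Big]=\E\Big[g(\pi)\frac{Z(-h)}{\int Z}\Big].
$$
Integration over $h$ gives \eqref{shift}. The last assertion is the case $g(\pi)=|\int u\,\pi(dh)|^2$.
\end{proof}

\end{document}
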